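\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}

\title[The exponent in the Erd\H{o}s--Ulam problem]{The Exponent in the
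Erd\H{o}s--Ulam Problem on Monochromatic Union-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05D05, 05D40}
\keywords{union-closed families, Ramsey theory, closure systems, random colourings}

\begin{document}

\begin{abstract}
Let $F(n)$ be the largest $m$ such that every two-colouring of the subsets of
an $n$-element set has a monochromatic union-closed family with $m$ members.
We prove that $F(n)=n^{\log_2\log_2n+O(1)}$. The previous upper bound was
$n^{(1+o(1))\log_2n}$. The same estimate holds for any fixed number of
colours, and almost every two-colouring attains it.
\end{abstract}

\maketitle

\section{Introduction}

Let $2^{[n]}$ be the power set of $[n]=\{1,\dots,n\}$. A family of sets is
\emph{union-closed} if it contains the union of any two of its members. For
$k\ge2$ put
\[
F_k(n)=\min_{\chi:2^{[n]}\to[k]}\ \max\bigl\{|\mathcal F|:\
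\mathcal F\subseteq2^{[n]}\text{ is union-closed and }\chi
\text{ is constant on }\mathcal F\bigr\},
\]
and let $F=F_2$, so that $F_k(n)\le F(n)$. Logarithms written $\log$ are to
base $2$, and throughout
\[
L=\log n,\qquad \ell=\log\log n .
\]

The problem of estimating $F(n)$ is due to Erd\H{o}s and Ulam
\cite[Problem~1183]{Bl26}. Bhattacharjee, Mandal and Bhattacharya \cite{BMB26}
recently confirmed that $F$ is superpolynomial and subexponential by proving
\begin{equation}\label{eq:old}
\ell-2\log(\ell+2)-1\ \le\ \frac{\log F(n)}{\log n}\ \le\ (1+o(1))\log n .
\end{equation}
They asked for the order of magnitude of the middle term, and in particular
whether it is $\log\log n$ or $\log n$ \cite[Question~9.1]{BMB26}. We
determine it up to an additive constant.

\subsection{Results}

Our main theorem is the upper bound.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C'$ such that, with probability $1-o(1)$, every
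monochromatic union-closed family in a uniformly random $2$-colouring of
$2^{[n]}$ has at most $n^{\log\log n+C'}$ members.
\end{theorem}

To match it we sharpen \cite[Theorem~1.1]{BMB26}, where the coefficient of
$n^{t+1}$ is $k^{-\Theta(t2^t)}$.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $t\ge1$ and $n\ge4t(2k)^{2^{t-1}}$ be integers. Then
\[
F_k(n)\ \ge\ \frac{n^{t+1}}{(8t)^t\,(2k)^{2^{t+1}}}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For fixed $k\ge2$ and large $n$,
\[
\log\log n-\log\log(2k)-1-o(1)\ \le\ \frac{\log F_k(n)}{\log n}\ \le\
\log\log n+C'.
\]
In particular $F(n)=n^{\log\log n+O(1)}$.
\end{corollary}

\subsection{The idea of the proof of Theorem~\ref{thm:upper}}

We take complements and work with a monochromatic family $\cL$ closed under
intersection. A random colouring has no monochromatic family whose size greatly
exceeds the number of bits needed to describe it. The whole of $\cL$ need not
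have a short description (Remark~\ref{rem:count}), so we look for a subfamily
that does. If $\cL$ is closed under taking subsets, a member of size $j$ costs
$j\log n$ bits and yields $2^j$ members, and these quantities balance near
$j=\log\log n$. In general a member may cost $n$ bits, and we do not know which
of its subsets lie in $\cL$.

The first step is an iteration. If $m$ members of $\cL$ always generate at
most $\lambda m$ intersections outside a small family, then every member is a
union of about $\lambda^{1/r}$ sets from a table of size $n^{r+O(1)}$. Members
then have shorter descriptions, which lowers $\lambda$. This brings $\lambda$
down to a power of $\log n$, and already gives the exponent
$\ell+O(\log\ell)$.

The second step removes the term $O(\log\ell)$. We single out certain subsets
of a member $A$, its \emph{kernels}, which cost only $O(\ell^2)$ bits once $A$
is known. The key fact is that, given a suitable subset $Z$ of $A$, the least
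kernel containing $Z$ has only $n^{O(1)}$ possible values
(Proposition~\ref{prop:list}). Consequently either $A$ can be described by few
points, or it has many kernels. We compare these alternatives for a short
sequence of tables of decreasing size, and one of the comparisons contradicts
the randomness of the colouring.

\subsection{Related work}

The upper bound in \eqref{eq:old} also uses a random colouring. It bounds the
Vapnik--Chervonenkis dimension of a monochromatic family by about $\log n$ and
applies the Sauer--Shelah lemma. A version of that first-moment estimate is
the starting point of our iteration. Lemma~\ref{lem:sample} adapts the
leave-one-out analysis of the closure algorithm in learning theory
\cite{HSW90,HLW94}. Our kernels play a role similar to that of the kernels of
sunflowers in F\"uredi's intersection semilattice lemma \cite{Fu83}, although
we do not use that lemma.

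The proof of Theorem~\ref{thm:lower} follows the plan of \cite{BMB26}, in
which monochromatic cubes with random block sizes are glued along a chain. The
gain comes from using boxes with unequal sides in the iterated Cauchy--Schwarz
argument. That argument is classical; see \cite{Er64} for hypergraphs and
\cite{GRS99,JLM15} for cubes of sets.

\subsection{Organisation}

Section~\ref{sec:cores} records what we need from the random colouring,
Section~\ref{sec:succ} carries out the iteration, and
Section~\ref{sec:kernels} studies kernels. Theorem~\ref{thm:upper} is proved
in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} and
Corollary~\ref{cor:main} in Section~\ref{sec:lower}.
Section~\ref{sec:questions} contains open questions.

\section{Closure systems and cores}\label{sec:cores}

In Sections~\ref{sec:cores}--\ref{sec:upper} we assume that $n$ is large, and
implied constants are absolute. We often use that $[n]$ has at most $2n^r$
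subsets of size at most $r$.

A \emph{closure system} is a subfamily of $2^{[n]}$ that contains $[n]$ and is
closed under intersection. Let $\gen\cS$ be the least closure system
containing a family $\cS$. Let $\cl_\cS(P)$ be the intersection of the members
of $\cS$ that contain $P$, understood to be $[n]$ if there are none.

\begin{lemma}\label{lem:random}
Fix a function $\Phi$ that assigns a subfamily of $2^{[n]}$ to every pair of
binary strings. With probability $1-o(1)$, a uniformly random $2$-colouring of
$2^{[n]}$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item Let $a\ge1$ and $g\ge2$. Suppose that every member of $\cS$ is a union
of between $1$ and $a$ members of a family of at most $g$ sets, and that
$\gen\cS\setminus\{[n]\}$ is monochromatic. Then
\[
|\gen\cS|\le2+2ng+2a|\cS|\log g .
\]
\item Let $T\ge n$ be an integer, $b,\gamma\in[T]$ and $\tau\in\{0,1\}^T$.
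There are at most $2^{(b-\gamma+2)T}$ sequences $\omega_1,\dots,\omega_T$ in
$\{0,1\}^b$ for which $\bigcup_j\Phi(\tau,\omega_j)$ is monochromatic and has
at least $\gamma T$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $a$ and $g$ to be integers and $m=|\cS|\ge1$. There are at
most $2^\beta$ such families $\cS$, where $\beta=ng+am\log g$. If
$|\gen\cS|>2+2\beta$, then $\gen\cS\setminus\{[n]\}$ is monochromatic with
probability less than $2^{-2\beta}$. So (a) fails with probability at most
$\sum_{g\ge2}\sum_{a,m\ge1}2^{-ng-am}=o(1)$.

(b) For fixed $T,b,\gamma,\tau$ the expected number of sequences is at most
$2^{bT+1-\gamma T}$. By Markov's inequality (b) fails with probability at most
$\sum_{T\ge n}T^22^T2^{1-2T}=o(1)$.
\end{proof}

We shall take for $\Phi$ a decoding procedure, described in
Section~\ref{sec:upper}, that does not depend on the colouring. Fix a
colouring satisfying (a) and (b), and a closure system $\cL$ for which
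$\cL\setminus\{[n]\}$ is monochromatic. Write $\cl=\cl_\cL$. Complementation
preserves the distribution of the colouring and exchanges unions with
intersections, so Theorem~\ref{thm:upper} will follow once we show that
$|\cL|\le n^{\ell+O(1)}$.

\begin{definition}
A \emph{$\lambda$-core} is a family $\cH\subseteq\cL$ that contains
$\cl(\emptyset)$ and satisfies $|\gen\cS\setminus\cH|\le\lambda|\cS|$ for
every $\cS\subseteq\cL$.
\end{definition}

\begin{lemma}\label{lem:core}
If every member of $\cL$ is a union of between $1$ and $a$ members of a family
of at most $g$ sets, where $g\ge2$, then there is a $(4a\log g)$-core with at
most $5ng$ members.
\end{lemma}

\begin{proof}
Put $\lambda=4a\log g$ and choose $\cS_0\subseteq\cL$ to maximise
$|\gen{\cS_0}|-\lambda|\cS_0|$. Comparison with the empty family gives
$\lambda|\cS_0|\le|\gen{\cS_0}|$, so Lemma~\ref{lem:random}(a) gives
$|\gen{\cS_0}|\le4+4ng$. Comparison with $\cS_0\cup\cS$ gives
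$|\gen\cS\setminus\gen{\cS_0}|\le\lambda|\cS|$. Take
$\cH=\gen{\cS_0}\cup\{\cl(\emptyset)\}$.
\end{proof}

Applied to the singletons and the empty set, the lemma gives an $n^2$-core with
at most $n^3$ members.

Call $X\subseteq[n]$ \emph{independent} if $x\notin\cl(X\setminus\{x\})$ for
every $x\in X$. For such $X$ and $Y\subseteq X$, the set
\begin{equation}\label{eq:cube}
I_Y=\bigcap_{x\in X\setminus Y}\cl(X\setminus\{x\})
\qquad\text{satisfies}\qquad I_Y\cap X=Y .
\end{equation}
So $|X|$ members of $\cL$ generate at least $2^{|X|}$ sets, and
$2^{|X|}\le n^3+n^2|X|$. Every member of $\cL$ is the closure of an independent
set. Therefore
\begin{equation}\label{eq:breadth}
|X|\le4L\ \text{ for independent }X,\qquad\text{and}\qquad
\log|\cL|+1\le5L^2 .
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $r\ge1$ and $U\ne\emptyset$. Let $\cE$ be a family of at most $q$ sets such
that every subset of $U$ of size at most $r$ lies in a member of $\cE$. Given a
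sequence of $m$ points of $U$, some member of $\cE$ contains at least
$q^{-1/r}m$ of its terms. Moreover, $U$ is covered by at most
$q^{1/r}\ln|U|+1$ members of $\cE$.
\end{lemma}

\begin{proof}
If $E$ contains $m_E$ terms, counting $r$-tuples of terms gives
$m^r\le\sum_Em_E^r$. This proves the first assertion. Applying it repeatedly to
the points not yet covered, we leave at most $|U|\exp(-aq^{-1/r})$ points
uncovered after $a$ steps.
\end{proof}

\section{Successor maps and small cores}\label{sec:succ}

\begin{lemma}[Sampling]\label{lem:sample}
Let $\cB\subseteq\cL$ and $Q>0$. There is $\cS\subseteq\cL$ with
$|\cS|\le40L^3|\cB|/Q$ such that, for every $A\in\cL$, at most $Q$ sets
$B\in\cB$ satisfy $B\subseteq A$ and $\cl_\cS(B)\not\subseteq A$.
\end{lemma}

\begin{proof}
Put $m=\lfloor8L|\cB|/Q\rfloor$, and choose $A_0,\dots,A_m$ independently and
uniformly from a nonempty family $\cA\subseteq\cL$. Call $i$ \emph{critical
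for $B$} if $B\subseteq A_i$ and some point $x_i\notin A_i$ lies in every $A_j$
with $j\ne i$ and $B\subseteq A_j$. For fixed $B$, the points $x_i$ belonging
to critical indices are distinct and form an independent set, since $A_i$
contains all of them except $x_i$. By \eqref{eq:breadth} there are at most $4L$
critical indices.

By symmetry, the expected number of $B\in\cB$ for which $0$ is critical is at
most $4L|\cB|/(m+1)<Q/2$. Hence $A_1,\dots,A_m$ can be fixed so that the
conclusion holds, with $\cS=\{A_1,\dots,A_m\}$, for more than half of the
members of $\cA$. Start with $\cA=\cL$ and repeat with the members for which
the conclusion still fails. Enlarging $\cS$ only shrinks $\cl_\cS(B)$, and by
\eqref{eq:breadth} we finish within $5L^2$ rounds.
\end{proof}

\begin{proposition}[Successor map]\label{prop:succ}
Let $\cH$ be a $\lambda$-core and let $\cB\subseteq\cL$ have at most $n^\ell$
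members. There are a family $\cG$ with
$\cB\setminus\cH\subseteq\cG\subseteq\cL\setminus\cH$ and $|\cG|\le2|\cB|$, and
a map $E\mapsto E^+$ from $\cG$ to $\cG\cup\cH$ with $E\subsetneq E^+$, having
the following property. Define the \emph{boundary} of a set $U\subseteq[n]$ by
\[
\partial U=\{E\in\cG:\ E\subseteq U,\ E^+\not\subseteq U\}.
\]
Then $|\partial A|\le L^5\lambda$ for every $A\in\cL$.
\end{proposition}

\begin{proof}
Put $Q=80L^3\lambda$ and $\cB_0=\cB\setminus\cH$. Given $\cB_i$, let $\cS_i$ be
the family supplied for it by Lemma~\ref{lem:sample}, and put
$\cB_{i+1}=\{\cl_{\cS_i}(E):E\in\cB_i\}\setminus\cH$. Then
$|\cB_{i+1}|\le\lambda|\cS_i|\le|\cB_i|/2$, so at most $\ell L+1$ of these
families are nonempty. Let $\cG$ be their union.

For $E\in\cG$ take the largest $i$ with $E\in\cB_i$ and put
$E^+=\cl_{\cS_i}(E)$. This set lies in $\cB_{i+1}\cup\cH$, so it differs from
$E$. Each $i$ contributes at most $Q$ sets to $\partial A$, and
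$Q(\ell L+1)\le L^5\lambda$.
\end{proof}

Say that a set $P$ is \emph{generic in $U$} if $P\subseteq U$ and there is no
$H\in\cH$ with $P\subseteq H\subseteq U$. If $B\in\cB$ is generic in $U$, its
\emph{successor sequence} $B\subsetneq B^+\subsetneq B^{++}\subsetneq\cdots$
cannot reach $\cH$ while staying inside $U$. The last term contained in $U$
therefore belongs to $\partial U$, and we call it the \emph{exit of $B$ from
$U$}.

Every $A\in\cL\setminus\cH$ contains a generic set of a simple form. Indeed, if
$H$ is maximal among the members of $\cH$ contained in $A$, and
$x\in A\setminus H$, then
\begin{equation}\label{eq:seed}
\cl(H\cup\{x\})\text{ is generic in }A .
\end{equation}

\begin{proposition}\label{prop:small}
There is an $L^5$-core with at most $n^\rho$ members, where
$\rho=O(\ell/\log\ell)$.
\end{proposition}

\begin{proof}
Suppose that $\cH$ is a $\lambda$-core with at most $n^r$ members, where
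$\lambda\ge1$ and $r$ is an integer with $5\le r\le\ell-2$. We show that there
is an $(L^4\lambda^{1/r})$-core with at most $n^{r+3}$ members.

Apply Proposition~\ref{prop:succ} to
\[
\cB=\{\cl(Y):|Y|\le r\}\cup\{\cl(H\cup\{x\}):H\in\cH,\ x\in[n]\},
\]
which has at most $2n^{r+1}$ members. Let $A\in\cL\setminus\cH$ and
$Y\subseteq A$ with $|Y|\le r$. Either $\cl(Y)$ is generic in $A$, or we may
choose $H\supseteq Y$ in \eqref{eq:seed}. In both cases $Y$ lies in a member of
$\cB$ that is generic in $A$, and hence, on passing to the exit, in a member of
$\partial A$. By Lemma~\ref{lem:greedy}, $A$ is a union of at most
$(L^5\lambda)^{1/r}\ln n+1\le L^2\lambda^{1/r}$ members of $\cG$. Now
Lemma~\ref{lem:core}, applied to $\cG\cup\cH$ with $g=5n^{r+1}$, gives the new
core.

Start from the $n^2$-core of Section~\ref{sec:cores} with
$r=r_0=\lceil\sqrt\ell\,\rceil$. Each step raises $r$ by $3$ and replaces
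$\log\lambda$ by at most $4\ell+(\log\lambda)/r_0$. After
$i=\lceil2\ell/\log\ell\rceil$ steps we have $r_0^i\ge L$, and so
\[
\log\lambda\le\frac{2L}{r_0^i}+\frac{4\ell r_0}{r_0-1}\le5\ell .
\]
Take $\rho=r_0+3i$.
\end{proof}

From now on $\cH$ is the core of Proposition~\ref{prop:small}, and
\[
p=\lceil\ell/100\rceil,\qquad q=L^{10}.
\]
Note that $\rho=o(p)$. A \emph{basic set} is a set $H\cup Y$ with
$H\in\cH\cup\{\emptyset\}$ and $|Y|\le2p$. Its closure is called a \emph{seed}
if $|Y|\le p$. We fix $\cG$ and the successor map by applying
Proposition~\ref{prop:succ} to the family $\cB$ of closures of basic sets. Thus
$|\cG|\le n^{3p}$, and $|\partial A|\le q$ for all $A\in\cL$. If $S$ is a seed
and $|W|\le p$, then $\cl(S\cup W)\in\cB$.

\begin{lemma}\label{lem:crude}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item Every $A\in\cL\setminus\cH$ is a union of $O(\ell)$ members of
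$\partial A$.
\item At most $n^{7p}$ sets are closures of independent sets of size at least
$\ell+4\log\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:seed} some seed $S$ is generic in $A$. Let
$\cE\subseteq\partial A$ consist of the exits from $A$ of the sets
$\cl(S\cup W)$ with $W\subseteq A$ and $|W|\le p$. For $x\in A$ the set
$\cl_\cE(\{x\})$ lies between $S$ and $A$, so it belongs to
$\gen\cE\setminus\cH$. It therefore takes at most $L^5q=L^{15}$ values. Points
giving the same value lie in the same members of $\cE$, so it is enough to
cover one point for each value. By Lemma~\ref{lem:greedy} this needs at most
$q^{1/p}\ln(L^{15})+1=O(\ell)$ sets, since $q^{1/p}\le2^{1000}$.

(b) By (a) and Lemma~\ref{lem:core} there is a $\lambda_*$-core $\cH_*$ with
$\lambda_*=O(\ell^2L)$ and $|\cH_*|\le10n^{3p+1}$. Let $X$ be independent with
$|X|=j\ge\ell+4\log\ell$. At most $\lambda_*j$ of the sets $I_Y$ in
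\eqref{eq:cube} lie outside $\cH_*$, and $\lambda_*j<2^{j-1}-1$. So $I_Y$ and
$I_{X\setminus Y}$ both belong to $\cH_*$ for some
$\emptyset\ne Y\subsetneq X$. Then $\cl(X)=\cl(I_Y\cup I_{X\setminus Y})$,
which leaves at most $|\cH_*|^2\le n^{7p}$ possibilities.
\end{proof}

Part (b) already implies $|\cL|\le n^{\ell+4\log\ell+1}$. The next two sections
remove the term $4\log\ell$.

\section{Kernels}\label{sec:kernels}

A short description cannot contain all of $\cL$, so we also have to work in
larger closure systems that approximate it.

\begin{definition}
A closure system $\cC\supseteq\cL$ is \emph{admissible} if $\cl_\cC(P)=\cl(P)$
for every basic set $P$. Given such $\cC$ and $A\in\cL$, a \emph{$\cC$-kernel
of $A$} is a set $U\in\cC$ with $U\subseteq A$ and
$\partial U\subseteq\partial A$.
\end{definition}

The set $A$ is one of its own $\cC$-kernels, and
$\partial(U\cap U')\subseteq\partial U\cup\partial U'$. So each $Z\subseteq A$
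lies in a least $\cC$-kernel of $A$, which we denote by $\kappa^A_\cC(Z)$. We
write $\kappa^A=\kappa^A_\cL$, and note that
$\kappa^A_\cC(Z)\subseteq\kappa^A(Z)$. If $U$ is a $\cC$-kernel of $A$ and
$E\in\cG$, then
\begin{equation}\label{eq:rule}
E\subseteq U\ \text{ and }\ E^+\subseteq A\quad\Longrightarrow\quad
E^+\subseteq U .
\end{equation}

\begin{proposition}\label{prop:list}
There is an absolute integer constant $C_0$ with the following property. Let
$\cC$ be admissible, let $S$ be a seed and let $Z\subseteq[n]$. There is a list
of at most $n^{C_0}$ sets that contains $\kappa^A_\cC(S\cup Z)$ for every
$A\in\cL$ such that $Z\subseteq A$ and $S$ is generic in $A$. The list is
determined by $S$, $Z$, $\cC$, $\cH$, $\cG$ and the successor map.
\end{proposition}

Fix $\cC$ and $S$ until the end of the proof. Call $U\in\cC$ a \emph{candidate}
if $S$ is generic in $U$ and $|\partial U|\le q$. Let $\overline P$ be the
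intersection of the candidates containing $P$, or $[n]$ if there are none.

If $U$ is a candidate, $W\subseteq U$ and $|W|\le p$, then admissibility gives
$\cl(S\cup W)=\cl_\cC(S\cup W)\subseteq U$, and this set is generic in $U$. Let
$\cE(U)$ be the family of exits from $U$ of all these sets. It consists of at
most $q$ members of $\cL$, each lying between $S$ and $U$, and every such $W$
is contained in one of them.

\begin{lemma}\label{lem:pattern}
Let $U_1,\dots,U_s$ be candidates. As $W$ ranges over the sets of size at most
$p$, the \emph{pattern} $\{i:W\subseteq U_i\}$ takes at most $L^{15}s$ nonempty
values. Moreover, $|\partial\overline P|\le L^{26}$ whenever $P$ lies in a
candidate.
\end{lemma}

\begin{proof}
Put $\cS=\bigcup_i\cE(U_i)\subseteq\cL$. Then $W\subseteq U_i$ if and only if
$\cl_\cS(W)\subseteq U_i$, so $\cl_\cS(W)$ determines the pattern. If the
pattern is nonempty, $\cl_\cS(W)$ lies between $S$ and a candidate, and hence
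outside $\cH$. There are at most $L^5|\cS|\le L^{15}s$ such sets.

Next write $\overline P=U_1\cap\dots\cap U_s$ with $s$ minimal, and choose
$x_i\notin U_i$ lying in all the other $U_j$. If $s\ge3$, the pairs
$\{x_i,x_j\}$ have distinct nonempty patterns, so $\binom s2\le L^{15}s$. Thus
$s\le2L^{15}+1$, and $|\partial\overline P|\le sq\le L^{26}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Put $m=\lceil L^{3/4}\rceil$ and $h=\lceil L^{1/2}\rceil$. A \emph{cluster} is
a term of the successor sequence of a set $\cl_\cC(S\cup W)$ with $|W|\le40$.
There are at most $n^{42}$ clusters.

The list consists of the sets that can be obtained as follows. Choose a union
$V$ of at most $40$ clusters, possibly none, and start from
$\overline{S\cup Z\cup V}$. Then make at most $40m$ moves. A move replaces the
current set $P$ by $\overline{P\cup E^+}$, where $E$ is one of the first
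$L^{26}$ members of $\partial P$ in lexicographic order. Since $m\ell=o(L)$,
the list has at most $(n^{42}+1)^{40}(L^{26}+1)^{40m}\le n^{C_0}$ members, with
$C_0=1700$.

Let $A$ be as in the statement and put $D=\kappa^A_\cC(S\cup Z)$. This set is a
candidate. Put $P_0=\overline{S\cup Z}\subseteq D$. If $P_{i-1}\subsetneq D$,
then $P_{i-1}$ belongs to $\cC$ but is not a $\cC$-kernel of $A$, so there is
$E_i\in\partial P_{i-1}\setminus\partial A$. By \eqref{eq:rule} we have
$E_i^+\subseteq D$, and we put $P_i=\overline{P_{i-1}\cup E_i^+}$. This gives a
chain $P_0\subsetneq P_1\subsetneq\dots\subsetneq P_M=D$.

For $V\subseteq D$, call $i\in[M]$ \emph{$V$-active} if
$E_i^+\not\subseteq\overline{P_{i-1}\cup V}$. Enlarging $V$ creates no new
active indices. The sequence $\overline{P_i\cup V}$ runs from
$\overline{S\cup Z\cup V}$ to $D$ and changes only at active indices. At an
active index we have $E_i\in\partial\overline{P_{i-1}\cup V}$, so by
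Lemma~\ref{lem:pattern} the change is a move.

Suppose that $D$ is not on the list. Then every union $V\subseteq D$ of at most
$40$ clusters has more than $40m$ active indices. We construct sets
$\emptyset=V_0\subseteq V_1\subseteq\dots\subseteq V_{40}\subseteq D$ and
indices $M+1=j_0>j_1>\dots>j_{40}$ such that $V_t$ is a union of $t$ clusters
and the interval $[j_t,j_{t-1})$ contains exactly $m$ indices that are
$V_{t-1}$-active.

At stage $t$, at most $(t-1)m$ of the $V_{t-1}$-active indices lie in the
earlier intervals, so $j_t$ exists. For each of the $m$ active indices
$i\in[j_t,j_{t-1})$ choose
\[
w_i\in E_i^+\setminus\overline{P_{i-1}\cup V_{t-1}} .
\]
Any $40$ points of $D$ lie in a cluster belonging to $\cE(D)$. By
Lemma~\ref{lem:greedy}, one of these clusters contains $w_i$ for at least
$q^{-1/40}m\ge L^{1/2}$ of the indices $i$. Let $J_t$ be a set of $h$ such
indices, and add this cluster to $V_{t-1}$ to form $V_t$.

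For $i\in J_t$ choose a candidate $U_i\supseteq P_{i-1}\cup V_{t-1}$ with
$w_i\notin U_i$. It contains every chosen point $w_{i'}$ with $i'<i$, because
$w_{i'}\in P_{i'}$. It also contains every $w_{i'}$ with
$i'\in J_1\cup\dots\cup J_{t-1}$, because these lie in $V_{t-1}$. Hence, if
$(i_1,\dots,i_{40})\in J_1\times\dots\times J_{40}$ and
$W=\{w_{i_1},\dots,w_{i_{40}}\}$, then $i_t$ is the largest $i\in J_t$ with
$W\not\subseteq U_i$.

With respect to the $40h+1$ candidates consisting of $D$ and the $U_i$, these
sets $W$ therefore have $h^{40}\ge L^{20}$ distinct nonempty patterns. This
exceeds $L^{15}(40h+1)$, contrary to Lemma~\ref{lem:pattern}.
\end{proof}

Say that $Z\subseteq A$ \emph{spans} $A$ if $\kappa^A(Z)=A$. Any larger subset
of $A$ then spans $A$ too. For $|Y|\ge p$, let $S(Y)$ be the closure of the $p$
smallest elements of $Y$; it is a seed.

\begin{corollary}\label{cor:span}
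Let $Z\subseteq[n]$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $Y\subseteq Z$ and $|Y|\ge p$, then $Z$ spans at most $n^{C_0}$
members of $\cL$ in which $S(Y)$ is generic.
\item The set $Z$ spans at most $n^{\rho+1+C_0}$ members of
$\cL\setminus\cH$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:list} with $\cC=\cL$. For (a) use the seed $S(Y)$,
and for (b) use the at most $n^{\rho+1}$ seeds in \eqref{eq:seed}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $C$ be a large absolute integer constant, to be chosen at the end, and put
\[
K=\lceil\ell\rceil+C,\qquad u=\lceil4\log\ell\rceil,\qquad
w=\lceil\sqrt\ell\,\rceil .
\]
We assume that $|\cL|\ge n^K$ and derive a contradiction.

\subsection{Regular sets}

Call $A\in\cL\setminus\cH$ \emph{regular} if the following conditions hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
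\item If $Z$ spans $A$ and $|Z|\le K+u$, then every $p$-element subset of $Z$
is generic in $A$.
\item Every set spanning $A$ has at least $K-C_0-2$ elements.
\item Every minimal set spanning $A$ has at most $K+u$ elements.
\end{enumerate}

\begin{lemma}\label{lem:regular}
At least $n^K/2$ members of $\cL$ are regular.
\end{lemma}

\begin{proof}
We use Corollary~\ref{cor:span} to count the members of $\cL\setminus\cH$ that
fail each condition.

If (R1) fails, then $A$ is spanned by a member of $\cH$ together with at most
$K+u-p$ points. There are at most $2n^{2\rho+K+u-p+1+C_0}$ such $A$.

Suppose that (R1) holds and $A$ is spanned by $Z$ with $|Z|\le K-C_0-3$. If
$|Z|\ge p$, then $S(Z)$ is generic in $A$, and there are at most $2n^{K-3}$
such $A$. The case $|Z|<p$ contributes at most $2n^{p+\rho+1+C_0}$.

A minimal spanning set $Z$ is independent, and $\cl(Z)$ also spans $A$. By
Lemma~\ref{lem:crude}(b), at most $n^{7p+\rho+1+C_0}$ sets $A$ fail (R3).

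Each of these bounds, and also $|\cH|$, is at most $n^{K-1}$.
\end{proof}

\subsection{Tables}

For an integer $R\ge3p$ we define a table of pairs $(P,\cl(P))$. First include
the pair for every basic set $P$. Next consider each pair $(Y,B)$ such that
$p\le|Y|\le R$ and $B=\kappa^A(Y)$ for some $A\in\cL$ that contains $Y$ and in
which $S(Y)$ is generic. By Proposition~\ref{prop:list} there are at most
$2n^{R+C_0}$ such pairs. As in the proof of that proposition, \eqref{eq:rule}
gives a chain
\[
\cl(Y)=P_0\subsetneq\dots\subsetneq P_M=B,\qquad
P_i=\cl(P_{i-1}\cup E_i^+),\qquad E_i\in\partial P_{i-1}.
\]
Fix one such chain for $(Y,B)$, and include in the table the pairs $(Y,P_0)$
and $(P_{i-1}\cup E_i^+,P_i)$ for $i\in[M]$.

Let $\cC_R$ consist of the sets $U$ such that $P\subseteq U$ implies
$P'\subseteq U$ for every pair $(P,P')$ in the table. This is an admissible
closure system. The table has at most $n^{R+C_0+2}$ entries. So it can be
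recorded, together with $\cH$, $\cG$, the successor map and a bounded number of
numerical parameters, in a binary string of length
\[
T_R=n^{R+C_0+4}.
\]

Let $A$ be regular, and fix a set $Z_R\subseteq A$ of least size with
$\kappa^A_{\cC_R}(Z_R)=A$. This set spans $A$. By (R3) we can fix a spanning
subset $X_R\subseteq Z_R$ of size $\min(|Z_R|,K+u)$. By (R2),
\begin{equation}\label{eq:erange}
-C_0-2\ \le\ |X_R|-K\ \le\ u .
\end{equation}

\begin{lemma}\label{lem:trace}
If $Y\subseteq X_R$ and $p\le|Y|\le R$, then $\kappa^A(Y)\cap X_R=Y$ and
$\kappa^A(Y)\notin\cH$.
\end{lemma}

\begin{proof}
By (R1), $S(Y)$ is generic in $A$. So $B=\kappa^A(Y)$ is not in $\cH$, and a
chain for $(Y,B)$ was entered in the table. Put $U=\kappa^A_{\cC_R}(Y)$. Then
$P_0\subseteq U$. If $P_{i-1}\subseteq U$, then $E_i\subseteq U$ and
$E_i^+\subseteq B\subseteq A$. So $E_i^+\subseteq U$ by \eqref{eq:rule}, and
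the table gives $P_i\subseteq U$. Hence $B\subseteq U$.

For $x\in X_R\setminus Y$ we have
$U\subseteq\kappa^A_{\cC_R}(Z_R\setminus\{x\})$, and the latter set omits $x$
by the minimality of $Z_R$.
\end{proof}

\subsection{Comparing consecutive tables}

Put $I=\lceil\log(u+C_0+3)\rceil=O(\log\log\ell)$ and
\[
R_i=\lfloor K/2\rfloor-iw\qquad(0\le i\le I+1).
\]
By Lemma~\ref{lem:regular}, \eqref{eq:erange} and the pigeonhole principle,
there is a family $\cA$ of at least $n^{K-1}$ regular sets on which each of the
numbers $e_i=|X_{R_i}|-K$ is constant.

\begin{proposition}\label{prop:compare}
There is an absolute constant $C_1$, independent of $C$, such that for
$0\le i\le I$,
\begin{align}
2^{C+e_i-C_1(i+1)^2}&=O(\ell^2),\label{eq:first}\\
2^{C+e_i-C_1(i+1)^2}&\le2(e_{i+1}+C_0+2)\qquad\text{if }e_{i+1}<u .
\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
To each $A\in\cA$ we attach a subfamily of $\cL$, its \emph{batch}. We show
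that batches are large, have short descriptions and rarely meet a given family,
and then apply Lemma~\ref{lem:random}(b).

\emph{Size.} Write $X=X_{R_i}$ and fix $X'\subseteq X$ with $|X'|=u$. Let $\cY$
be the family of sets $Y\subseteq X\setminus X'$ with
\[
R_i-2w/3\ \le\ |Y|\ \le\ R_i-w/3 .
\]
For $Y\in\cY$ and $x\in X'$ put $B_{Y,x}=\kappa^A((Y\cup X')\setminus\{x\})$.
The batch of $A$ consists of the sets
\[
\bigcap_{x\in J}B_{Y,x}\qquad(Y\in\cY,\ \emptyset\ne J\subseteq X').
\]
As $u\le w/3$, Lemma~\ref{lem:trace} shows that the displayed set meets $X$ in
$Y\cup(X'\setminus J)$. So these sets are distinct members of
$\cL\setminus\{[n]\}$. Their number $\gamma=(2^u-1)|\cY|$ is the same for all
$A\in\cA$, and $\gamma\le2^{|X|}\le n$.

Put $s=|X\setminus X'|=K+e_i-u=(1+o(1))\ell$. There are at least $w/4$
permitted values $y$ of $|Y|$, and each satisfies $0\le s/2-y\le(i+1)w$.
Stirling's formula gives $\binom sy\ge\ell^{-1/2}2^{s-O((i+1)^2)}$. Hence, for
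an absolute constant $C_1$,
\begin{equation}\label{eq:gamma}
\gamma\ \ge\ 2^{K+e_i-C_1(i+1)^2}\ \ge\ L\,2^{C+e_i-C_1(i+1)^2}.
\end{equation}

\emph{Description.} Put $R=R_{i+1}$ and $T=T_R$. Let $\tau\in\{0,1\}^T$ record
the table for $R$, together with $\cH$, $\cG$, the successor map and the
parameters of the code below. Given $\tau$, we can specify $A\in\cA$ by $b_0$
bits in either of two ways.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item By Lemma~\ref{lem:crude}(a), we can name $O(\ell)$ members of $\cG$ whose
union is $A$. This gives $b_0=O(\ell^2L)$.
\item If $e_{i+1}<u$, then $Z_R=X_R$ has $K+e_{i+1}$ elements, and $S(Z_R)$ is
generic in $A$ by (R1). We can name $Z_R$ and the position of $A$ in the list
of Proposition~\ref{prop:list} for $\cC_R$, $S(Z_R)$ and $Z_R$. The seed is a
$\cC_R$-closure, so this list is determined by $\tau$ and $Z_R$. This gives
$b_0=\lceil(K+e_{i+1}+C_0)L\rceil$.
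\end{enumerate}
The set $A$ and the string $\tau$ determine $\partial A$. Each $B_{Y,x}$ lies
in $\cL\setminus\cH$ and satisfies $\partial B_{Y,x}\subseteq\partial A$, so by
Lemma~\ref{lem:crude}(a) it is a union of $O(\ell)$ members of $\partial A$.
It therefore costs a further $O(\ell\log q)=O(\ell^2)$ bits. Since
$2^u\ge\ell^4$, listing all the $B_{Y,x}$, in groups of $u$ indexed by $Y$,
costs $O(u|\cY|\ell^2)\le\gamma/2$ bits.

We obtain a string $\omega(A)$, padded to length
$b=b_0+\lfloor\gamma/2\rfloor\le T$, from which both $A$ and its batch can be
recovered using $\tau$ alone. The function $\Phi$ of Lemma~\ref{lem:random} is
this decoding procedure: it outputs the batch, or the empty family if its input
is malformed. All information about $\cL$ is supplied through its arguments,
so $\Phi$ can be fixed before the colouring is chosen.

\emph{Disjointness.} Let $\cN$ be any family of at most $\gamma T$ sets, and
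suppose that the batch of $A$ contains some $B\in\cN$. Then $A$ is spanned by
$B\cup(X\setminus B)$. Since $R+w/3\le|B\cap X|\le R_i$, we have
\[
p\ \le\ |X\setminus B|\ \le\ K+u-R-w/3,
\]
and $S(X\setminus B)$ is generic in $A$ by (R1). By
Corollary~\ref{cor:span}(a), the number of such $A$ is at most
\[
n^{R+C_0+5}\cdot2n^{K+u-R-w/3}\cdot n^{C_0}\ \le\ \tfrac12n^{K-1}\ \le\
\tfrac12|\cA| .
\]

\emph{Counting.} Choosing one set at a time, we find at least $(|\cA|/2)^T$
sequences $A_1,\dots,A_T$ in $\cA$ whose batches are pairwise disjoint. The
union of the batches is monochromatic and has $\gamma T$ members, and
$A\mapsto\omega(A)$ is injective. Lemma~\ref{lem:random}(b) therefore gives
$\log|\cA|\le b-\gamma+3$, and so
\[
\gamma\ \le\ 2\bigl(b_0-(K-1)L+3\bigr).
\]
Together with \eqref{eq:gamma}, description (i) gives \eqref{eq:first} and
description (ii) gives \eqref{eq:second}.
\end{proof}

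\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose the integer $C\ge1$ so that
\[
C+2^i-C_0-3-C_1(i+1)^2\ \ge\ i+2\qquad\text{for all }i\ge0 .
\]
If $e_i=u$ for some $i\le I$, then the left side of \eqref{eq:first} is at
least $\ell^{4-o(1)}$, which is impossible. So $e_i<u$ for all $i\le I$, and
\eqref{eq:second} applies for all $i<I$.

We claim that $e_i\ge2^i-C_0-3$ for $0\le i\le I$. For $i=0$ this is
\eqref{eq:erange}. If it holds for some $i<I$, then \eqref{eq:second} and the
choice of $C$ give $e_{i+1}+C_0+2\ge2^{i+1}$, which proves it for $i+1$. In
particular $e_I\ge2^I-C_0-3\ge u$, a contradiction. Hence
$|\cL|<n^K\le n^{\ell+C+1}$.
\end{proof}

\begin{remark}\label{rem:count}
A union bound over all union-closed families of a given size cannot prove
Theorem~\ref{thm:upper}. Let $j=\lfloor n/100\rfloor$ and
$M=\sum_{i<j}\binom ni\le\binom nj/98$. All sets of size less than $j$,
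together with any $M$ sets of size $j$, form a family closed under
intersection. Taking complements gives at least $98^M>2^N$ union-closed
families with $N=2M$ members, where $N$ is exponential in $n$. This answers
\cite[Question~9.2]{BMB26} in the negative.
\end{remark}

\section{The lower bound}\label{sec:lower}

Let $k,t,n$ be as in Theorem~\ref{thm:lower} and fix a $k$-colouring. By
complementation it is enough to find a large monochromatic family closed under
intersection. Put
\[
M_i=(2k)^{2^{i-1}}\quad(1\le i\le t),\qquad N=\lfloor n/4\rfloor .
\]
Then $M_1+\dots+M_t\le n/4$ and $M_1\cdots M_t=(2k)^{2^t-1}$.

Given disjoint sets $U,X_1,\dots,X_t$ with the $X_i$ nonempty, the sets
$U\cup\bigcup_{i\in J}X_i$ for $J\subseteq[t]$ form a \emph{cube} of
\emph{shape} $(|U|;|X_1|,\dots,|X_t|)$. Let $\pi_c(v;a)$ be the probability
that a uniformly random permutation of $[n]$ maps a given cube of shape $(v;a)$
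into the colour class $c$. It depends only on $c$ and the shape.

\begin{lemma}\label{lem:box}
For some colour $c$,
\[
\frac1{M_1\cdots M_t}\sum_{0\le v\le n/2}\
\sum_{a\in[M_1]\times\dots\times[M_t]}\pi_c(v;a)\ \ge\
2^{1-t}N(2k)^{-2^t}.
\]
\end{lemma}

\begin{proof}
Take disjoint ordered subsets $Z_0,\dots,Z_t$ of $[n]$ of sizes
$N,M_1,\dots,M_t$. Let $P(x_0,\dots,x_t)$ consist of the first $x_i$ points of
each $Z_i$. Independently and uniformly choose a permutation $\sigma$, an
integer $0\le x_0<N$, and integers $0\le x_i,x_i'<M_i$ for $i\in[t]$. Let $c$
be the most likely colour of $\sigma(P(x_0,\dots,x_t))$.

Let $\Omega_i$ be the event that $x_j\ne x_j'$ for $1\le j\le i$ and that all
$2^i$ sets obtained from $\sigma(P(x_0,\dots,x_t))$ by replacing any of
$x_1,\dots,x_i$ by their primed versions have colour $c$. Put
$\delta_i=\Pr(\Omega_i)$, so that $\delta_0\ge1/k$.

Condition on everything except $x_i$ and $x_i'$. If $\Omega_{i-1}$ holds for a
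proportion $\theta$ of the values of $x_i$, then $\Omega_i$ has conditional
probability $\theta^2-\theta/M_i$. By the Cauchy--Schwarz inequality,
$\delta_i\ge\delta_{i-1}(\delta_{i-1}-1/M_i)$. So $\delta_{i-1}\ge2/M_i$
implies $\delta_i\ge2/M_i^2$, and induction gives
$\delta_t\ge2(2k)^{-2^t}$.

When $x_i\ne x_i'$ for all $i$, the $2^t$ sets form a cube of shape $(v;a)$,
where $v=x_0+\sum_i\min(x_i,x_i')\le n/2$ and $a_i=|x_i-x_i'|$. The shape is
independent of $\sigma$, and each shape occurs with probability at most
$N^{-1}\prod_i(2/M_i)$. Thus $\delta_t$ is at most this quantity times
$\sum_{v,a}\pi_c(v;a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Inside $[n]\setminus[\lfloor n/2\rfloor]$ choose pairwise disjoint sets, called
slots, of which $m_i=\lfloor n/(2tM_i)\rfloor\ge n/(4tM_i)$ have type $i$ and
size $M_i$. In each slot of type $i$ choose a subset, its block, whose size is
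uniform in $[M_i]$, independently for different slots.

An integer $0\le v\le n/2$ and a choice of one block of each type determine a
cube with $U=[v]$. Different choices give cubes with different largest members.
If two members come from cubes with parameters $v\le v'$, their intersection
consists of $[v]$ and some blocks of the first cube, so it belongs to the first
cube. Hence any union of these cubes is closed under intersection.

Apply an independent uniformly random permutation. By Lemma~\ref{lem:box}, the
expected number of cubes mapped into the colour class $c$ is at least
\[
m_1\cdots m_t\cdot2^{1-t}N(2k)^{-2^t}\ \ge\
\frac{4kN\,n^t}{(8t)^t(2k)^{2^{t+1}}}\ \ge\
\frac{n^{t+1}}{(8t)^t(2k)^{2^{t+1}}}.
\]
Fix an outcome with at least this many, and take the union of their images.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bound follows from Theorem~\ref{thm:upper} and $F_k(n)\le F(n)$. For
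the lower bound put $y=\ell-\log\log(2k)$, $t=\lceil y\rceil-1$ and
$z=t+1-y\in[0,1)$. Then $(2k)^{2^{t+1}}=n^{2^z}$, so $M_t\le\sqrt n$ and
Theorem~\ref{thm:lower} applies for large $n$. Since $(8t)^t=n^{o(1)}$ and
$2^z\le1+z$, it gives
\[
\frac{\log F_k(n)}{\log n}\ \ge\ y+z-2^z-o(1)\ \ge\ y-1-o(1).\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}

Our results determine $F(n)$ up to a polynomial factor. The constant $C'$
produced by the proof is large, and we do not determine the bounded term in the
exponent.

\begin{question}
Is $\log F(n)/\log n=\ell+\varphi(\ell)+o(1)$ for a function $\varphi$ of
period $1$? Does a uniformly random colouring attain $F(n)$ up to a factor
$n^{o(1)}$?
\end{question}

Theorem~\ref{thm:lower} also gives information when $k$ grows with $n$, which
suggests the following extension.

\begin{question}
Is $\log F_k(n)/\log n=\log(\log n/\log k)+O(1)$ uniformly for $2\le k\le n$?
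\end{question}

\end{document}
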